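\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\paragraph*{{\it Proof.\/}}}
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\rd}{\partial}
\newcommand{\db}{\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
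\newcommand{\cU}{\mathcal{U}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Gin}{G_{\mathrm{in}}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Spectral parameter on real algebraic curve and\\
global flows on infinite dimensional Grassmann variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki showed that two soliton hierarchies with an elliptic spectral parameter become exponential flows on a Grassmann variety, provided that the times are small and the dressing series converges. Both restrictions are removed here for compact real forms. The elliptic curve can be replaced by a real algebraic curve of any positive genus with a real point, and the structure group by any compact connected Lie group. The factorization problem is solved for all real times. Every smooth initial value with bounded derivatives is represented by a point of a Grassmann variety, and the exponential flow through this point gives the unique global solution of the Cauchy problem. In particular, the biaxial Landau-Lifshitz equation on the line and all its higher flows are globally well posed for such data. No decay, periodicity, analyticity or smallness is assumed.
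\end{abstract}

\begin{flushleft}
Keywords: soliton equation, real algebraic curve, Grassmann variety, Landau-Lifshitz equation, non-decaying initial data
\end{flushleft}

\section{Introduction}

The theory of Sato \cite{SS} and of Segal and Wilson \cite{SW} converts a soliton equation into multiplication by an exponential on a Grassmann variety. Takasaki \cite[Theorems 4 and 5]{Ta} carried this picture over to two systems whose spectral parameter lives on an elliptic curve. One is an analogue of the nonlinear Schr\"odinger hierarchy built from Tyurin parameters \cite{Ta2}. The other is the Landau-Lifshitz hierarchy, whose factorization problem had been studied by Carey, Hannabuss, Mason and Singer \cite{CHMS}. Takasaki's theorems are local in two respects. The times must be small, since a trajectory may leave the big cell. The dressing series must converge, which confines the method to a special class of analytic solutions. The constructions for curves of higher genus by Ben-Zvi and Frenkel \cite{BF}, Krichever \cite{Kr} and Sheinman \cite{Sh} are algebraic and do not address the global Cauchy problem.

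For a {\it rational} spectral parameter, both restrictions have been overcome. Riemann-Hilbert problems with a unitary reflection symmetry are always solvable; see Zhou \cite{Zh} and, for compact groups in general, Brander \cite{Br}. Kotani \cite{Ko} reached non-decaying data of the KdV equation by feeding Weyl functions into the Segal-Wilson construction. Recently Kotani, Wang, Xu and Zhang \cite{KWXZ} extended this method to the nonlinear Schr\"odinger hierarchy. They construct the first $N$ flows globally for data with $2N+1$ bounded derivatives. They also prove that the cubic equation is globally well posed in $C_b^\infty(\RR)$, the space of smooth functions that are bounded together with all derivatives. For an elliptic spectral parameter less is known. The Riemann-Hilbert method for the Landau-Lifshitz equation \cite{Mi,DIP} starts from Jost solutions and needs a limit at spatial infinity. The Cauchy theory surveyed in \cite{dL} concerns finite energy. To our knowledge, global existence for general bounded data has remained open on curves of positive genus.

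This article proves global existence and uniqueness for such data, in every positive genus. The ingredients are a real algebraic curve, a real point on it, a compact connected Lie group $K$ and an element of its Lie algebra. They define a hierarchy of nonlinear Schr\"odinger type, and compact real forms of Takasaki's two systems are special cases. There are three main results.
\begin{enumerate}
\item The factorization problem always has a unique solution (Theorem \ref{th:fact}).
\item The exponential flows preserve the set of dressed vacua, and stay in the big cell, for all real times (Theorem \ref{th:gr}). The dressing series may diverge.
\item Every initial value in $C_b^\infty$ comes from a dressed vacuum, and each equation of the hierarchy is globally well posed in $C_b^\infty$ (Theorem \ref{th:main}).
\end{enumerate}
The last result applies to the Landau-Lifshitz equation
\begin{equation}\label{eq:LL}
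 \rd_tS = S\times(\rd_x^2S + ES), \qquad S\in\RR^3,\quad S\cdot S=1,
\end{equation}
for every real symmetric matrix $E$ with distinct eigenvalues (Theorem \ref{th:LL}). The reality condition cannot simply be dropped, since complex solutions of (\ref{eq:LL}) can blow up in finite time.

Several ideas are borrowed. The use of Weyl-type solutions outside a thin neighborhood of the real axis comes from \cite{Ko,KWXZ}, and the derivation of uniform bounds from translation invariance and compactness from \cite{KWXZ}. Replacing a jump by $\db$-data is a familiar device \cite{MM}. The additional difficulty in positive genus is that the holomorphic bundle moves with time and could degenerate. We describe the bundle by its unitary monodromy, which ranges over a compact manifold, and treat the monodromy as an unknown of the factorization problem. The resulting existence statement is related to the theorem of Narasimhan and Seshadri \cite{NS}, its real versions \cite{BH} and Donaldson's boundary value problem \cite{Do}. We give a direct proof, which also yields the smooth dependence on parameters needed later. Real moduli spaces of framed bundles appear as targets of integrable sigma models in the work of Costello and Yamazaki \cite{CY}.

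The plan is as follows. Section 2 solves the factorization problem, and Section 3 constructs the hierarchy. Section 4 describes the flows on the Grassmann variety. Section 5 solves the Cauchy problem. Sections 6 and 7 specialize the results to the two elliptic systems.

\section{Factorization problem on real algebraic curve}

Let $\Gamma$ be a compact Riemann surface of genus $g\ge1$ with an anti-holomorphic involution that has a fixed point. Let $\tG$ be the universal covering, $\Lambda_0$ the group of deck transformations, and $P\in\tG$ a point above the fixed point. The involution has a lift $s$ with $s(P)=P$. Put $\Lambda=\Lambda_0\cup s\Lambda_0$. Choose a local coordinate $z$ with $z(P)=0$ and $z\circ s=\bar z$. Let $D$ be a small round disk about $z=0$ whose translates by $\Lambda_0$ have disjoint closures, and $D'\subset D$ a closed concentric disk.

Let $K\subset\mathrm{U}(r)$ be a compact connected group with Lie algebra $\fk$. Its complexification $G=K\exp(i\fk)$ is closed in $\mathrm{GL}(r,\CC)$ and has the Lie algebra $\fg=\fk\oplus i\fk$. We use the norm $|X|^2=\Tr X^\dagger X$. Let $\theta$ denote the conjugation $a\mapsto(a^\dagger)^{-1}$ of $G$ and $X\mapsto-X^\dagger$ of $\fg$. It acts antilinearly on $\fg$-valued forms. Put $\theta_\gamma=\mathrm{id}$ for $\gamma\in\Lambda_0$ and $\theta_\gamma=\theta$ for $\gamma\in s\Lambda_0$. A function of $z$ is called {\it real} if $F(\bar z)=\theta F(z)$. For a $\fg$-valued Laurent series this means that the coefficients lie in $\fk$.

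\subsection{Unitary monodromy}

The place of the Tyurin parameters is taken by the space
\[
 \cN=\{\rho\in\mathrm{Hom}(\Lambda,K)\mid\rho(s)=I\}.
\]
Conjugate representations are not identified. For $\rho\in\cN$, let $Z_\rho$ be the space of maps $c:\Lambda\to\fk$ such that
\[
 c(\gamma\gamma')=c(\gamma)+\Ad\rho(\gamma)\,c(\gamma'),\qquad c(s)=0 .
\]

\begin{lemma}\label{lem:N}
$\cN$ is a compact manifold of dimension $g\dim K$. The map $\delta\rho\mapsto\delta\rho\cdot\rho^{-1}$ identifies its tangent space at $\rho$ with $Z_\rho$.
\end{lemma}

\proof
The quotient of $\Gamma$ by the involution is a surface of Euler characteristic $1-g$ with $\ell\ge1$ boundary circles, and $\Lambda$ is its orbifold fundamental group. It has generators $a_1,\dots,a_{g+1-\ell}$ and $b_j,s_j$ for $j=1,\dots,\ell$, with $s_1=s$. The relations are $s_j^2=1$, $s_jb_j=b_js_j$, and one relation that expresses $b_1\cdots b_\ell$ as a word in the $a_i$. Setting $s=1$ and eliminating $b_1$ leaves the free product of $g+1-\ell$ copies of $\ZZ$ and $\ell-1$ copies of $\ZZ/2\times\ZZ$. It suffices to treat each of these $g$ factors.

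A factor $\ZZ$ contributes $K$. A factor $\ZZ/2\times\ZZ$ contributes the commuting pairs $(a,b)\in K^2$ with $a^2=I$. There are finitely many conjugacy classes of such $a$. Over each class the pairs form a bundle whose fiber is the centralizer of $a$, so they form a compact manifold of dimension $\dim K$. A cocycle is a pair $(c_a,c_b)$ with
\[
 (1+\Ad a)c_a=0,\qquad (1-\Ad a)c_b=(1-\Ad b)c_a .
\]
Thus $c_a$ is free in the $(-1)$-eigenspace of $\Ad a$ and determines the component of $c_b$ in that eigenspace. The other component of $c_b$ is free. The space of cocycles therefore has dimension $\dim K$. It contains the tangent space, so the two coincide.
\qed

The following form of Liouville's theorem is used repeatedly.

\begin{lemma}\label{lem:liou}
Let $\rho,\rho'\in\cN$. Let $b$ be a holomorphic matrix on $\tG\setminus\Lambda P$, bounded near $P$, with $b(\gamma p)=\rho'(\gamma)b(p)\rho(\gamma)^{-1}$ for $\gamma\in\Lambda_0$. Then $b$ is constant. If $b\to I$ along some sequence tending to $P$, then $b=I$ and $\rho'=\rho$.
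\end{lemma}

\proof
The singularities are removable, and $|b|^2$ is a subharmonic function on $\Gamma$. It is therefore constant, and $|\rd_zb|^2=\rd_z\rd_{\bar z}|b|^2=0$. If $b=I$, then $\rho'$ and $\rho$ agree on $\Lambda_0$ and on $s$.
\qed

\subsection{Linear problem}

For $c\in Z_\rho$, a $\fg$-valued function $F$ on $\tG$, possibly with poles, is called {\it $(\rho,c)$-periodic} if
\begin{equation}\label{eq:per}
 F(\gamma p)=\Ad\rho(\gamma)\,\theta_\gamma F(p)+c(\gamma),\qquad\gamma\in\Lambda .
\end{equation}
A $\fg$-valued $(0,1)$-form $\nu$ is called {\it $\rho$-periodic} if $\gamma^*\nu=\Ad\rho(\gamma)\,\theta_\gamma\nu$. Fix an integer $k\ge1$. H\"older norms are taken on a relatively compact open set whose translates cover $\tG$.

\begin{lemma}\label{lem:lin}
For every $\rho$-periodic $(0,1)$-form $\nu$ of class $C^{k,1/2}$ there is a unique pair $(c,F)$ such that $c\in Z_\rho$, $F$ is $(\rho,c)$-periodic of class $C^{k+1,1/2}$, $F(P)=0$ and $\db F=\nu$.
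\end{lemma}

\proof
If $\nu=0$, then $F-\theta F$ is harmonic. Its squared norm is a subharmonic function on $\Gamma$ that vanishes at $P$. Hence $F$ is holomorphic and $\fk$-valued, so that $F=0$ and $c=0$.

For existence, note that $\alpha=\nu+\theta\nu$ is a real 1-form with values in the flat Euclidean bundle on $\Gamma$ defined by $\Ad\rho$ on $\fk$. It satisfies $s^*\alpha=\alpha$. The Hodge decomposition and Schauder estimates give $\alpha=\alpha_0+*d\beta$, where $\alpha_0$ is closed and $\beta$ is a section of class $C^{k+1,1/2}$. Since $s^*$ anticommutes with $*$, averaging allows us to assume $s^*\alpha_0=\alpha_0$ and $s^*\beta=-\beta$. In particular $\beta(P)=0$.

On $\tG$ write $\alpha_0=da$ with $a(P)=0$. Then $a(\gamma p)=\Ad\rho(\gamma)a(p)+c(\gamma)$ for some $c\in Z_\rho$. The $(0,1)$-part of the decomposition is $\nu=\db a+i\db\beta$. Thus $F=a+i\beta$ is a solution.
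\qed

\subsection{Nonlinear problem}

Let $\cA^k$ be the Banach space of real $\fg$-valued functions on $D$ of class $C^{k,1/2}$ with support in $D'$. For $\mu\in\cA^k$ and $\rho_0\in\cN$, let $\mu_{\rho_0}$ be the $\rho_0$-periodic form that equals $\mu\,d\bar z$ on $D$ and vanishes off $\Lambda D$. We consider $G$-valued functions with the transformation law
\begin{equation}\label{eq:mult}
 f(\gamma p)=\rho(\gamma)\,\theta_\gamma\bigl(f(p)\bigr)\,\rho_0(\gamma)^{-1},\qquad\gamma\in\Lambda .
\end{equation}

\begin{lemma}\label{lem:nonlin}
For every $(\rho_0,\mu)\in\cN\times\cA^k$ there is a unique pair of $\rho\in\cN$ and $f:\tG\to G$ of class $C^{k+1,1/2}$ that satisfies (\ref{eq:mult}) and
\[
 \db f=f\mu_{\rho_0},\qquad f(P)=I .
\]
The pair depends smoothly on $(\rho_0,\mu)$.
\end{lemma}

\proof
Uniqueness follows by applying Lemma \ref{lem:liou} to the quotient $f'f^{-1}$ of two solutions. Existence is proved by the continuity method.

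{\it Step 1: varying the monodromy.} Choose a smooth function $\eta\ge0$ of compact support on $\tG$ that vanishes on $\Lambda P\setminus\{P\}$ and satisfies $\sum_{\gamma\in\Lambda}\eta(\gamma^{-1}p)=1$. For $\rho$ near a given $\rho_*$, the matrix
\[
 \sum_{\gamma\in\Lambda}\eta(\gamma^{-1}p)\,\rho(\gamma)\rho_*(\gamma)^{-1}
\]
is multiplied by $\rho(\gamma')$ on the left and by $\rho_*(\gamma')^{-1}$ on the right under $p\mapsto\gamma'p$. It is therefore uniformly close to $K$. Let $e_\rho(p)$ be the nearest point of $K$. It is smooth in $(\rho,p)$, and
\[
 e_\rho(\gamma p)=\rho(\gamma)e_\rho(p)\rho_*(\gamma)^{-1},\qquad e_\rho(P)=I,\qquad e_{\rho_*}=I .
\]

{\it Step 2: openness and smoothness.} Let $(\rho_*,f_*)$ be a solution for $(\rho_{0*},\mu_*)$. Let $e^0_{\rho_0}$ be the matrix of Step 1 with the base point $\rho_{0*}$. Put
\[
 f=e_\rho\exp(F)\,f_*\,(e^0_{\rho_0})^{-1},
\]
where $F$ is $(\rho_*,0)$-periodic of class $C^{k+1,1/2}$ and $F(P)=0$. Then (\ref{eq:mult}) and $f(P)=I$ hold. The expression
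\[
 \Phi(\rho,F;\rho_0,\mu)=\Ad e_\rho^{-1}\bigl(\db f\cdot f^{-1}-f\mu_{\rho_0}f^{-1}\bigr)
\]
is a smooth map into the fixed Banach space of $\rho_*$-periodic forms of class $C^{k,1/2}$. At the given solution, its derivative with respect to $(\rho,F)$ is
\[
 (c,F)\mapsto\db(\dot e_c+F),
\]
where $\dot e_c$ is the derivative of $e_\rho$ along $c\in Z_{\rho_*}$. The function $\dot e_c$ is $(\rho_*,c)$-periodic and vanishes at $P$. By Lemmas \ref{lem:N} and \ref{lem:lin}, the derivative is an isomorphism. The implicit function theorem gives solutions for all nearby $(\rho_0,\mu)$, depending smoothly on them.

{\it Step 3: closedness.} Fix $(\rho_0,\mu)$. The set of $\tau\in[0,1]$ for which $(\rho_0,\tau\mu)$ admits a solution contains $0$ and is open. Let $(\rho_j,f_j)$ be solutions for $\tau_j\to\tau$. The function $|f_j|$ descends to $\Gamma$; let $m_j$ be its maximum. By the interior estimates for $\db$, the functions $f_j/m_j$ are bounded in $C^{k+1,1/2}$ on compact sets. A subsequence converges in $C^1_{\mathrm{loc}}$ to a matrix $u$ with
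\[
 \db u=\tau u\mu_{\rho_0},\qquad \max|u|=1 .
\]
Suppose that $m_j\to\infty$. By (\ref{eq:mult}) with $\gamma=s$, the matrix $f_j$ is unitary on the real diameter of $D$. Hence $u$ vanishes on this diameter. Near any point the equation for $u$ has an invertible solution $b$, and $ub^{-1}$ is holomorphic. The zeros of $u$ are therefore isolated unless $u\equiv0$. This is a contradiction.

We may thus assume that the $f_j$ are bounded. So are their inverses, because $f_j(p)^{-1}=f_j(sp)^\dagger$. Since $\cN$ is compact and $G$ is closed in $\mathrm{GL}(r,\CC)$, a subsequence of $(\rho_j,f_j)$ converges to a solution for $\tau$. Hence there is a solution for $\tau=1$.
\qed

\begin{theorem}\label{th:fact}
Let $\Psi:D\setminus\{0\}\to G$ be smooth, real and equal to $I$ off $D'$. Assume that $\mu=\Psi^{-1}\rd_{\bar z}\Psi$ extends smoothly across $z=0$. For every $\rho_0\in\cN$ there is a unique pair of $\rho\in\cN$ and a holomorphic map $\chi:\tG\setminus\Lambda P\to G$ with the law (\ref{eq:mult}) such that
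\begin{equation}\label{eq:fact}
 \Psi=\chi^{-1}\phi,\qquad \phi(z)\to I\quad(z\to0).
\end{equation}
The factor $\phi$ is real and smooth on $D$.
\end{theorem}

\proof
Extend $\Psi$ by the law (\ref{eq:mult}) with $\rho=\rho_0$, and by $I$ off $\Lambda D$. Take $(\rho,f)$ from Lemma \ref{lem:nonlin}. Since $k$ is arbitrary, $f$ is smooth. Then $\chi=f\Psi^{-1}$ is holomorphic, and $\phi=f|_D$. Uniqueness follows from Lemma \ref{lem:liou}.
\qed

By (\ref{eq:fact}), the pair $(\rho,\chi)$ depends on $\Psi$ only through its germ at $z=0$. This germ may have an essential singularity and need not be close to $I$.

\section{Nonlinear Schr\"odinger hierarchy on real algebraic curve}

The construction follows the pattern of \cite{Kr,Ta}, with a moving monodromy in place of moving poles. Fix $J\in\fk$. Let $\fl$ be its centralizer in $\fk$ and put $\fm=[J,\fk]$, so that $\fk=\fl\oplus\fm$. Let $\cO\subset\fg$ be the adjoint $G$-orbit of $J$. It is a complex submanifold, and
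\begin{equation}\label{eq:chart}
 \fm_\CC\ni Z\mapsto e^ZJe^{-Z}
\end{equation}
is a holomorphic chart of $\cO$ near $J$.

\subsection{Matrices with prescribed singularity}

\begin{lemma}\label{lem:proj}
Let $X$ be a formal Laurent series in $z$ with coefficients in $\fk$ and finitely many negative powers. For $\rho\in\cN$ there is a unique pair of $c=c_\rho(X)\in Z_\rho$ and a $(\rho,c)$-periodic meromorphic function $X_\rho$, holomorphic off $\Lambda P$, such that $X_\rho=X+O(z)$. The pair is linear in $X$ and smooth in $\rho$. The Laurent coefficients of $X_\rho$ at $P$ lie in $\fk$.
\end{lemma}

\proof
Uniqueness, and hence linearity, follows from Lemma \ref{lem:lin}. Let $X_0$ be the part of $X$ without positive powers. Let $\kappa$ be a radial cutoff function with support in $D'$ and equal to $1$ near $0$. Apply Theorem \ref{th:fact} to $\rho_0=\rho$ and $\Psi=\exp(-\varepsilon\kappa X_0)$, with $\varepsilon$ real. The derivative of $\chi$ at $\varepsilon=0$ has the required properties. It is smooth in $\rho$ by Lemma \ref{lem:nonlin}. The last assertion is (\ref{eq:per}) for $\gamma=s$.
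\qed

A {\it state} is a smooth map $\RR\ni x\mapsto(\rho(x),Q(x))\in\cN\times\fm$ such that
\begin{equation}\label{eq:state}
 \rd_x\rho\cdot\rho^{-1}=c_\rho(Jz^{-1}+Q).
\end{equation}
Its Lax matrix is
\[
 A=(Jz^{-1}+Q)_\rho .
\]
Equation (\ref{eq:state}) corresponds to the $x$-equations for the Tyurin parameters. It is an ordinary differential equation on a compact manifold. Hence the function $Q(x)$ and the point $\rho(0)$ can be prescribed freely.

A state is {\it bounded} if $Q\in C_b^\infty$. A set of states is bounded if $\sup_x|\rd_x^jQ|$ is bounded on it for every $j$. We embed $\cN$ in a Euclidean space. All derivatives of $\rho$ are then bounded as well, and the bounded states carry the topology of $C_b^\infty$.

\subsection{Generating functions}

A {\it local quantity} is a polynomial in $Q,\rd_xQ,\dots$ whose coefficients are smooth functions of $\rho$. By (\ref{eq:state}), local quantities are closed under $\rd_x$. They are uniformly bounded on a bounded set of states. The next lemma is the formal diagonalization of Drinfeld and Sokolov \cite{DS}.

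\begin{lemma}\label{lem:U}
Every state has a unique formal series $U=J+U_1z+U_2z^2+\cdots$ with values in $\cO$ such that $\rd_xU=[A,U]$. One has $U_1=Q$ and $U=e^TJe^{-T}$, where
\begin{equation}\label{eq:diag}
 T=\sum_{j\ge1}T_jz^j,\qquad
 e^{-T}Ae^{T}-e^{-T}\rd_xe^T=Jz^{-1}+\sum_{j\ge1}H_jz^j .
\end{equation}
The coefficients $T_j\in\fm$, $H_j\in\fl$ and $U_j\in\fk$ are local quantities.
\end{lemma}

\proof
By (\ref{eq:chart}), any formal curve in $\cO$ through $J$ is uniquely of the form $e^TJe^{-T}$ with $T_j\in\fm_\CC$. The equation for $U$ says that $e^{-T}Ae^T-e^{-T}\rd_xe^T$ commutes with $J$. For $j\ge0$, the coefficient of $z^j$ in this series is $[J,T_{j+1}]$ plus a real Lie polynomial in $T_1,\dots,T_j$, their derivatives and the coefficients of $A$. Since $\ad J$ is invertible on $\fm$, the vanishing of the $\fm_\CC$-component determines $T_{j+1}\in\fm$ recursively. The other component is $H_j$. For $j=0$ the coefficient is $[J,T_1]+Q$. Hence there is no constant term in (\ref{eq:diag}), and $U_1=[T_1,J]=Q$.
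\qed

\subsection{Construction of hierarchy}

For $n\ge1$ define $A_n$ and the local quantity $B_n$ by
\[
 A_n=(z^{-n}U)_\rho=z^{-n}U+B_nz+O(z^2).
\]
Note that $A_1=A$. The {\it $n$-th equation} of the hierarchy is the following system for a smooth family of states:
\begin{equation}\label{eq:nth}
 \rd_{t_n}\rho\cdot\rho^{-1}=c_\rho(z^{-n}U),\qquad \rd_{t_n}Q=[B_n,J].
\end{equation}
By the recursion above, the right hand side for $Q$ is $(\ad J)^{1-n}\rd_x^nQ$ plus terms with fewer derivatives. The second equation is thus of Schr\"odinger type.

\begin{lemma}\label{lem:zc}
Under the first equation of (\ref{eq:nth}), the second is equivalent to
\begin{equation}\label{eq:zc}
 \rd_{t_n}A-\rd_xA_n+[A,A_n]=0 .
\end{equation}
\end{lemma}

\proof
By (\ref{eq:state}) and the first equation of (\ref{eq:nth}), an element $\gamma$ acts on the pair $(A,A_n)$ by $\theta_\gamma$ followed by the gauge transformation $\rho(\gamma)$. The left hand side of (\ref{eq:zc}) is therefore $(\rho,0)$-periodic. Since $\rd_xU=[A,U]$, its expansion at $P$ is $\rd_{t_n}Q+[J,B_n]+O(z)$. By Lemma \ref{lem:lin}, it vanishes if and only if this constant term does.
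\qed

In particular, the first equation is solved by translating a state in $x$. We identify $t_1$ with $x$.

\section{Hierarchy as global dynamical system on infinite dimensional Grassmann variety}

Fix an arbitrary number $N\ge2$ of times $t=(t_1,\dots,t_N)\in\RR^N$, and put
\[
 \lambda=z^{-1},\qquad \xi(t,z)=\sum_{n=1}^Nt_nJ\lambda^n .
\]

\subsection{Germs holomorphic outside a cusp}

Divergent dressing series will be realized by smooth functions that are holomorphic outside the cusp
\[
 \cC=\{z\ne0\mid|\Im\lambda|\le|\lambda|^{-N}\}.
\]
All statements about $\cC$ refer to a neighborhood of $z=0$. For every integer $j$ one has
\begin{equation}\label{eq:im}
 |\Im\lambda^j|\le|j|\,|\lambda|^{j-1}|\Im\lambda| .
\end{equation}
Since $J$ is anti-Hermitian, $e^{\pm\xi}$ is bounded on $\cC$. Each of its derivatives in $(t,z)$ grows there at most like a power of $|\lambda|$, locally uniformly in $t$.

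Suppose that $\nu$ is smooth near $z=0$ and vanishes off $\cC$. Then its Taylor series is zero, so all its derivatives decay faster than any power of $|z|$. This has the following consequence.
\begin{itemize}
\item[(F)] $e^\xi\nu e^{-\xi}$ is smooth in $(t,z)$, also at $z=0$, and vanishes off $\cC$. If $\nu$ ranges over a bounded subset of $C^\infty$ on a fixed disk and $t$ is bounded, then $e^\xi\nu e^{-\xi}$ and each of its $t$-derivatives range over bounded subsets of $C^\infty$.
\end{itemize}

Let $\Gin$ be the group of real smooth $G$-valued germs $\phi$ at $z=0$ that are holomorphic off $\cC$ and satisfy $\phi(0)=I$. The Taylor series of such a germ contains only powers of $z$. It need not converge. Cutting off $\log\phi$ gives a real representative on $D$ that equals $I$ off $D'$.

\subsection{Grassmann variety and vacua}

Consider the germs $v$ of smooth functions on a punctured neighborhood of $z=0$ with the following properties.
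\begin{enumerate}
\item $v$ is holomorphic off $\cC$, and $\rd_{\bar z}v$ extends smoothly across $z=0$.
\item On $\cC$, $v$ and each of its derivatives grow at most like a power of $|\lambda|$.
\end{enumerate}
They form an algebra. It contains the Laurent polynomials and the entries of $e^{\pm\xi}$ and of all $\phi\in\Gin$. Let $V$ be the space of row vectors of length $r$ over this algebra. Let $V_+$ consist of the vectors that extend smoothly across $z=0$ with the value $0$. We use the following set of linear subspaces of $V$ and its big cell:
\begin{align*}
 \Gr_{-rg}&=\{W\mid\dim\Ker(W\to V/V_+)=\dim\Coker(W\to V/V_+)-rg<\infty\},\\
 \Gr^\circ_{-rg}&=\{W\in\Gr_{-rg}\mid W\cap V_+=0\}.
\end{align*}
No topology on $V$ will be needed.

The {\it vacuum} $W_0(\rho)$ consists of the elements of $V$ that extend to holomorphic vectors $w$ on $\tG\setminus\Lambda P$ with $w(\gamma p)=w(p)\rho(\gamma)^{-1}$ for $\gamma\in\Lambda_0$. These are sections of a flat bundle $\cE_\rho$ of rank $r$ on $\Gamma$. The set of dressed vacua is
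\[
 \cM=\{W_0(\rho)\phi\mid\rho\in\cN,\ \phi\in\Gin\}.
\]

\begin{lemma}\label{lem:M}
$\cM\subset\Gr^\circ_{-rg}$, and the subspace $W_0(\rho)\phi$ determines $(\rho,\phi)$.
\end{lemma}

\proof
Multiplication by $\phi$ preserves $V$ and $V_+$, so we may take $\phi=I$ in the first assertion. We write $P$ also for its image in $\Gamma$. The kernel is $H^0(\Gamma,\cE_\rho(-P))$. It vanishes because $|w|^2$ is subharmonic on $\Gamma$.

For $v\in V$, the equation $\rd_{\bar z}v_+=\rd_{\bar z}v$ has a smooth local solution with $v_+(0)=0$, and this lies in $V_+$. Each class in the cokernel is thus represented by a holomorphic germ on a punctured disk. Such a germ is a \v{C}ech cocycle of $\cE_\rho(-P)$ for the covering by $\Gamma\setminus\{P\}$ and a small disk. It belongs to $W_0(\rho)+V_+$ exactly when it is a coboundary. Every cohomology class is represented by a Laurent polynomial. Hence the cokernel is $H^1(\Gamma,\cE_\rho(-P))$, of dimension $rg$ by the Riemann-Roch theorem.

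Suppose that $W_0(\rho')\phi'=W_0(\rho)\phi$, and put $b=\phi'\phi^{-1}$. For large $m$ the bundle $\cE_{\rho'}(mP)$ is generated by global sections. So for each $p\notin\Lambda P$ there is a square matrix $w'$ with rows in $W_0(\rho')$ and $\det w'(p)\ne0$. The rows of $w=w'b$ lie in $W_0(\rho)$. The formula $b=(w')^{-1}w$ continues $b$ meromorphically, with no pole at $p$. Since $p$ is arbitrary, Lemma \ref{lem:liou} applies and gives $b=I$, $\rho'=\rho$.
\qed

\subsection{Dynamical system on space of dressed vacua}

\begin{theorem}\label{th:gr}
Let $W(0)=W_0(\rho_0)\phi_0\in\cM$. For all $t\in\RR^N$ the subspace
\begin{equation}\label{eq:exp}
 W(t)=W(0)\exp\Bigl(-\sum_{n=1}^Nt_nJz^{-n}\Bigr)
\end{equation}
belongs to $\cM$, hence to the big cell. Write $W(t)=W_0(\rho(t))\phi(t)$ and put $Q(t)=[\rd_z\phi(t,0),J]$. Then $(\rho(t),Q(t))$ is a smooth solution of the first $N$ equations on all of $\RR^N$. Its generating function $U$ is the Taylor series of $\phi J\phi^{-1}$, and
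\[
 [\rd_{t_n}-A_n,\;U]=0,\qquad[\rd_{t_m}-A_m,\;\rd_{t_n}-A_n]=0 .
\]
\end{theorem}

\proof
Choose a representative of $\phi_0$ as in Section 4.1 and a cutoff function $\kappa$ as in Lemma \ref{lem:proj}. Put
\begin{equation}\label{eq:mut}
 \Psi_t=\phi_0\exp(-\kappa\xi),\qquad\mu_t=\Psi_t^{-1}\rd_{\bar z}\Psi_t .
\end{equation}
Near $z=0$ one has $\mu_t=e^\xi(\phi_0^{-1}\rd_{\bar z}\phi_0)e^{-\xi}$. By (F), $\mu_t$ is smooth in $(t,z)$. Theorem \ref{th:fact} and Lemma \ref{lem:nonlin} give $\rho(t)$, $\chi(t)$ and $\phi(t)$, smooth in all variables, such that
\begin{equation}\label{eq:pair}
 \phi(t)=\chi(t)\phi_0e^{-\xi}
\end{equation}
near $z=0$. This shows that $\phi(t)\in\Gin$, and that the rows of $\chi(t)^{\pm1}$ lie in $V$. The law (\ref{eq:mult}) then gives $W_0(\rho(t))\chi(t)=W_0(\rho_0)$. Consequently $W_0(\rho(t))\phi(t)=W(0)e^{-\xi}$.

The matrix $A_n'=\rd_{t_n}\chi\cdot\chi^{-1}$ is holomorphic off $\Lambda P$ and $(\rho,\rd_{t_n}\rho\cdot\rho^{-1})$-periodic. Differentiating (\ref{eq:pair}) gives
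\[
 A_n'=\rd_{t_n}\phi\cdot\phi^{-1}+z^{-n}\phi J\phi^{-1},\qquad
 \rd_{t_n}(\phi J\phi^{-1})=[A_n',\phi J\phi^{-1}].
\]
Let $U'=J+Qz+\cdots$ be the Taylor series of $\phi J\phi^{-1}$. Its coefficients lie in $\fk$, and $Q\in\fm$. The first formula shows that $A_n'$ is meromorphic with $A_n'=z^{-n}U'+O(z)$. By Lemma \ref{lem:proj},
\[
 A_n'=(z^{-n}U')_\rho,\qquad\rd_{t_n}\rho\cdot\rho^{-1}=c_\rho(z^{-n}U').
\]
For $n=1$ this is (\ref{eq:state}) together with $A_1'=A$. The second formula and Lemma \ref{lem:U} now give $U'=U$, so that $A_n'=A_n$ and the Lax equations hold. The zero-curvature equations follow from $\rd_{t_n}\chi=A_n\chi$, and (\ref{eq:nth}) follows from Lemma \ref{lem:zc}.
\qed

By Lemma \ref{lem:M}, the flows (\ref{eq:exp}) define an action of $\RR^N$ on $\cN\times\Gin$. If $\phi_0$ is holomorphic, as in \cite{Ta}, then (\ref{eq:pair}) shows that $\phi(t)$ is holomorphic for all real $t$.

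Different points of $\cM$ can give the same solution.

\begin{lemma}\label{lem:amb}
Let $\phi_0,\phi_0'\in\Gin$ satisfy $\phi_0J\phi_0^{-1}=\phi_0'J(\phi_0')^{-1}$ off $\cC$. Then $(\rho_0,\phi_0)$ and $(\rho_0,\phi_0')$ give the same $(\rho(t),Q(t))$.
\end{lemma}

\proof
The germ $b=\phi_0^{-1}\phi_0'$ commutes with $J$ off $\cC$. Write $b=b_0+b_1$, where $b_0$ is the orthogonal projection onto the matrices commuting with $J$. Then $b_1$ vanishes off $\cC$. By (F), $e^\xi be^{-\xi}=b_0+e^\xi b_1e^{-\xi}$ tends to $I$ as $z\to0$. So does $\chi(t)\phi_0'e^{-\xi}=\phi(t)e^\xi be^{-\xi}$. By the uniqueness in Theorem \ref{th:fact}, both pairs have the same $\rho(t)$ and $\chi(t)$. They therefore have the same $A$ and $Q$.
\qed

\section{Cauchy problem in Grassmannian perspective}

We now attach a dressed vacuum to every bounded state and show that bounded solutions follow the exponential flows.

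\subsection{Analytic realization of generating function}

The formal series $U$ is the asymptotic expansion of an actual solution, which plays the part of the Weyl functions in \cite{KWXZ}. Put
\[
 \Omega_R=\{\lambda\mid|\lambda|>R,\ |\Im\lambda|>\tfrac14|\lambda|^{-N}\}.
\]

\begin{lemma}\label{lem:weyl}
Let $\cB$ be a bounded set of states. There are $\delta,R>0$ such that, for each state in $\cB$ and each $\lambda\in\Omega_R$, exactly one function $\cU(\cdot,\lambda):\RR\to\cO$ satisfies
\begin{equation}\label{eq:weyl}
 \rd_x\cU=[A,\cU],\qquad\sup_x|\cU-J|\le\delta .
\end{equation}
It is holomorphic in $\lambda$ and real, and $|\cU-J|\le\delta/2$. As $\lambda\to\infty$ in $\Omega_R$, it has the asymptotic expansion $U$, uniformly in $x$ and on $\cB$.
\end{lemma}

\proof
All estimates below are uniform in $x$ and on $\cB$. Fix $m\ge N$, and put $T^{[m]}=\sum_{j\le m+1}T_jz^j$ and $H^{[m]}=\sum_{j\le m}H_jz^j$. By (\ref{eq:diag}), the gauge transformation by $e^{T^{[m]}}$ takes $A$ to
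\[
 \lambda J+H^{[m]}+\Delta,\qquad\Delta=O(|\lambda|^{-m-1}).
\]
Write $\cU=\Ad(e^{T^{[m]}}e^Z)J$ with $Z\in\fm_\CC$ and $|Z|\le\delta_0$. Here $\delta_0$ is so small that (\ref{eq:chart}) is a chart on $|Z|<2\delta_0$. In this chart an element $Y\in\fg$ acts by a vector field $v(Z)Y$, which is linear in $Y$ and holomorphic in $Z$. For $Y\in\fl_\CC$ the field is $[Y,Z]$. The differential equation in (\ref{eq:weyl}) therefore becomes
\begin{equation}\label{eq:Z}
 \rd_xZ-[\lambda J+H^{[m]},Z]=v(Z)\Delta .
\end{equation}

The space $\fm_\CC$ is the orthogonal sum of eigenspaces of $\ad J$, with eigenvalues $i\alpha$, $\alpha\in\RR\setminus\{0\}$. Each $\ad H_j$ preserves these eigenspaces and is anti-Hermitian. By (\ref{eq:im}), on the eigenspace of $i\alpha$,
\[
 \operatorname{Re}\langle[\lambda J+H^{[m]},Z],Z\rangle
 =\bigl(-\alpha+O(|\lambda|^{-2})\bigr)\Im\lambda\;|Z|^2 .
\]
For large $|\lambda|$, the homogeneous solutions in this eigenspace thus decay in one direction of $x$, at a rate at least $|\alpha\Im\lambda|/2$. They grow in the other direction. Integration from $-\infty$ or $+\infty$ shows that the operator on the left of (\ref{eq:Z}) is invertible from $C_b^1$ to $C_b^0$. Its inverse is holomorphic in $\lambda$. As an operator on $C_b^0$, the inverse has norm $O(|\Im\lambda|^{-1})=O(|\lambda|^N)$.

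For $\lambda\in\Omega_{R_m}$ with $R_m$ large, (\ref{eq:Z}) is consequently the fixed point equation of a contraction of the ball $\sup|Z|\le\delta_0$. The fixed point is holomorphic in $\lambda$, and
\begin{equation}\label{eq:Zest}
 Z=O(|\lambda|^{N-m-1}).
\end{equation}

Choose $\delta$ so that all points of $\cO$ within $2\delta$ of $J$ have $|Z|\le\delta_0$. Take $m=N$ and $R$ large. Since $T^{[N]}=O(z)$, any solution of (\ref{eq:weyl}) comes from the ball and is the fixed point. Conversely, the fixed point satisfies $|\cU-J|\le\delta/2$. For larger $m$ and large $|\lambda|$, the fixed point gives the same $\cU$ by uniqueness. So (\ref{eq:Zest}) proves the asymptotic expansion. Uniqueness also gives $\cU(x,\bar\lambda)=\theta\,\cU(x,\lambda)$.
\qed

For large $|\lambda|$, the function $\cU$ depends only on the state. A germ $\phi_0\in\Gin$ is called {\it adapted} to the state if
\[
 \phi_0J\phi_0^{-1}=\cU(0,\lambda)\quad\text{off }\cC .
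\]

\begin{lemma}\label{lem:germ}
Every bounded state has an adapted germ. For a bounded set of states, one can choose real representatives that form a bounded subset of $C^\infty(D)$, equal $I$ off $D'$, and are holomorphic off $\cC$ in a common neighborhood of $z=0$.
\end{lemma}

\proof
By (\ref{eq:chart}), $\cU(0,\lambda)=e^YJe^{-Y}$ with $Y$ real, holomorphic on $\Omega_R$ and asymptotic to $T(0,z)$. Borel's construction
\[
 Y_0=\sum_{j\ge1}T_j(0)z^j\kappa(z/\varepsilon_j)
\]
gives a real smooth function with the Taylor series $T(0,z)$. The numbers $\varepsilon_j$ can be chosen in terms of the bounds on the $T_j$ alone.

Let $\kappa_0$ be an even smooth function, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ off $[-1,1]$. Put
\[
 Y_1=\kappa_0(|\lambda|^N\Im\lambda)\,(Y-Y_0),
\]
extended by zero. If $\lambda$ is large and lies in the support of $Y_1$, the disk of radius $|\lambda|^{-N}/8$ about $\lambda$ lies in $\Omega_R$. By Cauchy's estimates on these disks, every derivative of $Y-Y_0$ decays there faster than any power of $|z|$. The derivatives of the cutoff factor grow only like powers of $|\lambda|$. Hence $Y_1$ is smooth at $z=0$, and $Y_0+Y_1=Y$ off $\cC$.

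Multiply $Y_0+Y_1$ by a fixed radial cutoff function of small support and exponentiate. The result is an adapted germ, and all estimates are uniform on the given set.
\qed

\subsection{Time evolution of adapted germs}

Let $\mathbf{e}_n$ denote the $n$-th unit vector of $\RR^N$.

\begin{lemma}\label{lem:match}
Let $1\le n\le N$, and let $\cI\ni0$ be a compact interval. Let $(\rho,Q)(x,\tau)$ be a smooth solution of the $n$-th equation on $\RR\times\cI$ whose states form a bounded set. Let $\phi_0$ be adapted to the state at $\tau=0$. Then the flow of Theorem \ref{th:gr} at $t=\tau\mathbf{e}_n$ sends $(\rho(0,0),\phi_0)$ to $(\rho(0,\tau),\phi)$, where $\phi$ is adapted to the state at time $\tau$. In particular, it gives the value $Q(0,\tau)$.
\end{lemma}

\proof
Let $\cU(x,\tau,\lambda)$ be the function of Lemma \ref{lem:weyl} for the state at time $\tau$. We first show that
\begin{equation}\label{eq:Ut}
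 \rd_\tau\cU=[A_n,\cU].
\end{equation}
Fix $\lambda\in\Omega_R$ and $\tau_0\in\cI$, and solve $\rd_\tau\Xi=A_n\Xi$ with $\Xi(x,\tau_0)=I$. By (\ref{eq:zc}), the $\cO$-valued function $\Xi\,\cU(x,\tau_0,\lambda)\,\Xi^{-1}$ satisfies the differential equation in (\ref{eq:weyl}) at time $\tau$. For this fixed $\lambda$, the matrix $A_n$ is bounded on $\RR\times\cI$. The function is within $\delta/2$ of $J$ at $\tau_0$, so it is within $\delta$ of $J$ for all $x$ when $\tau$ is near $\tau_0$. By uniqueness it equals $\cU(x,\tau,\lambda)$. This proves (\ref{eq:Ut}).

Now set $x=0$. On $\tG\setminus\Lambda P$ solve $\rd_\tau\tilde\chi=A_n\tilde\chi$ with $\tilde\chi|_{\tau=0}=I$. The solution is holomorphic. It obeys (\ref{eq:mult}) with $\rho=\rho(0,\tau)$ and $\rho_0=\rho(0,0)$, since both sides solve the same initial value problem in $\tau$. Put
\[
 \tilde\phi=\tilde\chi\,\phi_0\,e^{-\tau\lambda^nJ}.
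\]
We estimate this function separately on and off the cusp.

On $\cC$, the Hermitian part of $A_n$ is bounded. This follows from (\ref{eq:im}), because $A_n$ has a pole of order $n\le N$ and coefficients in $\fk$. By Gronwall's inequality $\tilde\chi$ is bounded on $\cC$, and so is $\tilde\phi$.

Off $\cC$, (\ref{eq:Ut}) gives $\tilde\phi J\tilde\phi^{-1}=\cU(0,\tau,\lambda)$. Therefore
\[
 \rd_\tau\tilde\phi=(A_n-\lambda^n\cU)\tilde\phi .
\]
By Lemma \ref{lem:weyl}, $A_n-\lambda^n\cU=O(z)$ uniformly in $\tau$. Thus $\tilde\phi\to I$ as $z\to0$ off $\cC$.

Let $(\chi,\phi)$ be the pair (\ref{eq:pair}) at $t=\tau\mathbf{e}_n$. The matrix $\tilde\chi\chi^{-1}=\tilde\phi\phi^{-1}$ is bounded near $P$ and tends to $I$ off $\cC$. By Lemma \ref{lem:liou}, the two monodromies agree and $\phi=\tilde\phi$. Hence $\phi$ is adapted. The coefficient of $z$ in $\phi J\phi^{-1}=\cU(0,\tau,\lambda)$ gives the assertion on $Q$.
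\qed

\subsection{Global well-posedness}

\begin{theorem}\label{th:main}
Let the real curve $\Gamma$, the point $P$, the group $K$, the element $J$ and the number $N$ be arbitrary. Let $(\rho^0,Q^0)$ be a bounded state.
\begin{enumerate}
\item The first $N$ equations have a smooth solution $(\rho,Q)$ on $\RR^N$ that equals $(\rho^0,Q^0)$ at $t_2=\dots=t_N=0$. It is given by the exponential flow (\ref{eq:exp}) through $W_0(\rho^0(0))\phi_0$, where $\phi_0$ is any adapted germ.
\item The solution and each of its derivatives are bounded for $x\in\RR$ and bounded $t_2,\dots,t_N$. The bounds are uniform on bounded sets of initial states.
\item Any smooth solution of the $n$-th equation alone, $2\le n\le N$, with this initial state coincides with $(\rho,Q)(x\mathbf{e}_1+t_n\mathbf{e}_n)$, provided that its states form a bounded set on each compact time interval.
\item The solution depends continuously on the initial state in $C_b^\infty$, locally uniformly in $t_2,\dots,t_N$. Periodicity and Bohr almost periodicity of the state in $x$ are preserved.
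\end{enumerate}
\end{theorem}

\proof
For a bounded state $q=(\rho^0,Q^0)$, let $\Sigma_q(t)$ be the solution given by Theorem \ref{th:gr} for $\rho^0(0)$ and an adapted germ. It exists by Lemma \ref{lem:germ} and is independent of the germ by Lemma \ref{lem:amb}. Let $q_y=q(\cdot+y)$ be the translated state.

The family $q_y$ solves the first equation. Lemma \ref{lem:match} with $n=1$ gives $\Sigma_q(y\mathbf{e}_1)=q(y)$, which proves assertion 1. It also shows that the germ at $t=y\mathbf{e}_1$ is adapted to $q_y$. The group property of the flows then yields
\begin{equation}\label{eq:shift}
 \Sigma_q(t+y\mathbf{e}_1)=\Sigma_{q_y}(t).
\end{equation}

The translates of a bounded set of states form a bounded set. By (\ref{eq:shift}), it suffices to prove the bounds of assertion 2 for bounded $t\in\RR^N$, uniformly on a bounded set of states. Choose the germs as in Lemma \ref{lem:germ}. By (F), the functions $\mu_t$ in (\ref{eq:mut}) and each of their $t$-derivatives range over bounded subsets of $C^\infty(D)$. In particular, $(\rho^0(0),\mu_t)$ stays in a compact subset of $\cN\times\cA^1$. The solution map of Lemma \ref{lem:nonlin} is smooth on all of $\cN\times\cA^1$, so each of its derivatives is bounded on this compact set. The chain rule bounds all $t$-derivatives of $\rho(t)$ and of $Q(t)=[\rd_zf(P),J]$.

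For assertion 3, translate the given solution by $y$ and apply Lemma \ref{lem:match}. Its value at $(y,\tau)$ is $\Sigma_{q_y}(\tau\mathbf{e}_n)$, which equals $\Sigma_q(y\mathbf{e}_1+\tau\mathbf{e}_n)$ by (\ref{eq:shift}).

For assertion 4, fix numbers $M_j$ and let $\cB$ consist of all states with $\sup|\rd_x^jQ|\le M_j$ for every $j$. This set is invariant under translations and compact in $C^\infty_{\mathrm{loc}}$. Let $q^{(i)}\to q$ in $\cB$ in that topology. By assertion 2, every subsequence of $\Sigma_{q^{(i)}}$ has a further subsequence that converges in $C^\infty_{\mathrm{loc}}(\RR^N)$. The limit is a solution with the initial state $q$ and the same bounds. It equals $\Sigma_q$ by assertion 3, applied to one time variable after another.

Thus $q\mapsto\Sigma_q$ is continuous on $\cB$ for the local topologies, and hence uniformly continuous. Applying this to all translates and using (\ref{eq:shift}) gives uniform continuity on $\cB$ for the supremum norms in $x$. Every convergent sequence in $C_b^\infty$ lies in such a set $\cB$, so continuity follows. Periods are preserved by (\ref{eq:shift}). Finally, an element of $C_b^\infty$ is almost periodic exactly when its translates are relatively compact in $C_b^\infty$. A continuous map that commutes with translations preserves this property.
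\qed

By assertion 3, the solutions for different values of $N$ are compatible. The whole hierarchy therefore acts on the bounded states by commuting global flows.

\section{Landau-Lifshitz hierarchy with non-decaying data}

In this section and the next, $\Gamma=\CC/(2\omega_1\ZZ+2\omega_3\ZZ)$ with $\omega_1>0$ and $\omega_3/i>0$. We take $P=0$ and $s(z)=\bar z$. Put $\omega_2=-\omega_1-\omega_3$ and $e_a=\wp(\omega_a)$. Every real triple $e_1>e_2>e_3$ with sum zero arises in this way. A point of $\cN$ is a commuting pair $\rho(2\omega_1),\rho(2\omega_3)$ with $\rho(2\omega_3)^2=I$.

\subsection{Zero-curvature representation}

Take $K=\mathrm{SO}(3)$, identify $\fk$ with $(\RR^3,\times)$, and let $J$ be a unit vector. Let $\rho_*(2\omega_a)$ be the rotation by $\pi$ about the $a$-th axis. In terms of Pauli matrices, $(\rho_*,0)$-periodicity is reality together with the twisted periodicity $X(z+2\omega_a)=\sigma_aX(z)\sigma_a$ of \cite{Ta}. An entire function with this periodicity vanishes. Hence a meromorphic one, with poles only on the lattice, is determined by its principal part.

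The Lax matrix of a unit vector field $S$ is \cite{Sk}
\[
 L=(w_aS_a)_{a=1,2,3},\qquad w_a(z)=\sqrt{\wp(z)-e_a}=z^{-1}-\tfrac12e_az+O(z^3).
\]
Let $U^L=S+O(z)$ be the formal solution of $\rd_xU^L=L\times U^L$ with $U^L\cdot U^L=1$. Let $L_n$ be the twisted periodic function with the principal part of $z^{-n}U^L$. The $n$-th Landau-Lifshitz equation is
\begin{equation}\label{eq:LLn}
 \rd_{t_n}L-\rd_xL_n+L\times L_n=0 .
\end{equation}

With $E=\mathrm{diag}(e_1,e_2,e_3)$ one finds
\[
 L=Sz^{-1}-\tfrac12ESz+O(z^3),\qquad
 L_2=Sz^{-2}+(\rd_xS\times S)z^{-1}+\tfrac12ES+O(z).
\]
For $n=2$, the coefficients of $z^{-3}$ and $z^{-2}$ in (\ref{eq:LLn}) vanish identically. The coefficient of $z^{-1}$ is
\[
 \rd_{t_2}S+S\times\rd_x^2S+S\times ES .
\]
The second equation is therefore (\ref{eq:LL}) with $t=-t_2$. Any real symmetric $E$ with distinct eigenvalues reduces to this case by rotating $S$ and adding a scalar to $E$.

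\subsection{Global solutions}

\begin{theorem}\label{th:LL}
Let $S^0\in C_b^\infty(\RR,\RR^3)$ take values in the unit sphere. Equation (\ref{eq:LL}), for any real symmetric $E$ with distinct eigenvalues, has a smooth solution on $\RR^2$ with the initial value $S^0$. The same holds for every equation (\ref{eq:LLn}). All derivatives of the solution are bounded on bounded time intervals, and the solution is unique among smooth solutions whose $x$-derivatives have this property. The flows commute, are continuous in $C_b^\infty$, preserve Bohr almost periodicity in $x$, and are induced by the exponential flows (\ref{eq:exp}).
\end{theorem}

\proof
We return to matrix notation. For a unit vector field $S(x)$, solve $\rd_xk\cdot k^{-1}=S\times\rd_xS$ in $\mathrm{SO}(3)$ with $kJk^{-1}=S$ at $x=0$. Then $kJk^{-1}=S$ for all $x$, and $k^{-1}\rd_xk\in\fm$. Put
\begin{equation}\label{eq:gauge}
 \rho=k^{-1}\rho_*k,\qquad Q=-k^{-1}\rd_xk .
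\end{equation}
The matrix $k^{-1}Lk-k^{-1}\rd_xk$ is $(\rho,\rd_x\rho\cdot\rho^{-1})$-periodic and equals $Jz^{-1}+Q+O(z)$. By Lemma \ref{lem:proj}, $(\rho,Q)$ is a state with this Lax matrix, and $U=k^{-1}U^Lk$. Bounded sets of fields $S$ in $C_b^\infty$ give bounded sets of states.

{\it Existence.} The centralizer of $\rho_*$ has order four. The conjugacy class of $\rho_*$ is thus a compact three-dimensional submanifold of $\cN$, and by Lemma \ref{lem:N} it is a connected component. The solution $\rho(t)$ of Theorem \ref{th:main} stays in this class. The map $k\mapsto k^{-1}\rho_*k$ is a covering of the class, so $\rho(t)$ lifts to a smooth $k(t)$ on $\RR^N$ that extends the initial $k(x)$.

Put $S=kJk^{-1}$. The matrix $kA_nk^{-1}+\rd_{t_n}k\cdot k^{-1}$ is $(\rho_*,0)$-periodic and has the principal part of $z^{-n}kUk^{-1}$. For $n=1$ it is therefore $L$. It follows that $kUk^{-1}=U^L$ and that the matrix is $L_n$ for every $n$. So (\ref{eq:zc}) gives (\ref{eq:LLn}). The derivatives of $k$ and $S$ are bounded in terms of those of $\rho$.

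{\it Uniqueness.} Let $S(x,\tau)$ solve (\ref{eq:LLn}) with bounded $x$-derivatives. Choose $k(0,\tau)$ smoothly and define $k(x,\tau)$, $\rho$ and $Q$ as above. Then
\[
 A_n'=k^{-1}L_nk-k^{-1}\rd_\tau k=z^{-n}U+Y+Y'z+O(z^2)
\]
with $Y,Y'\in\fk$, and the pair $(A,A_n')$ has zero curvature. The coefficients of $z^{-1}$ and $z^0$ in the curvature give
\[
 [J,Y]=0,\qquad\rd_\tau Q-\rd_xY+[J,Y']+[Q,Y]=0 .
\]
Thus $Y$ is a multiple of $J$, and the component along $J$ of the second equation is $\rd_xY=0$. Replacing $k$ by $k\exp(\int_0^\tau Y\,d\tau')$ makes $Y=0$. By Lemmas \ref{lem:proj} and \ref{lem:zc}, $(\rho,Q)$ then solves (\ref{eq:nth}). By Theorem \ref{th:main} it is determined by its initial state. So are the continuous lift $k$ and the field $S$.

The bounds on $S$ are uniform on bounded sets of initial values, and uniqueness shows that the flows commute with translations. The proof of assertion 4 of Theorem \ref{th:main} uses only these facts and uniqueness, so it applies to $S$ as well.
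\qed

For $x$-independent $S$, equation (\ref{eq:LL}) is Euler's top. Its nonconstant periodic solutions are elliptic functions of $t$ and have complex poles. A complex shift of $t$ gives a complex solution with $S\cdot S=1$ that blows up at a real time. This is the example announced in the introduction.

\section{Elliptic analogue of nonlinear Schr\"odinger hierarchy with non-decaying data}

The system of \cite[Section 5]{Ta} has the fields $u,v$ and the Tyurin parameters $(\gamma_j,\alpha_j)$, $j=1,2$. Its generating function satisfies
\[
 \widetilde U=\sigma_3+\begin{pmatrix}0&u\\ v&0\end{pmatrix}z+\cdots,\qquad\widetilde U^2=I .
\]
Its generators $\widetilde A_n=z^{-n}\widetilde U+O(z)$ are matrices of elliptic functions. Their other poles are simple and lie at $\gamma_j$, and the rows of the residue at $\gamma_j$ are proportional to $(\alpha_j,1)$. The hierarchy consists of the Lax equations for $\widetilde U$ and equations for the Tyurin parameters. By \cite[Lemma 5.2]{Kr}, the latter hold if and only if the auxiliary linear system has a matrix solution that is holomorphic near $\gamma_j$ and invertible away from $\gamma_j$.

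\subsection{Compact real form}

We take the times of \cite{Ta} to be $it_n$ with $t_n$ real, and impose
\begin{equation}\label{eq:real}
 v=\bar u,\qquad\gamma_2=\bar\gamma_1,\qquad\alpha_1\bar\alpha_2=-1 .
\end{equation}
The sum $\gamma_1+\gamma_2$ is constant along all flows, because the derivative of $\gamma_j$ is minus the trace of the residue at $\gamma_j$ and $\Tr\widetilde U=0$. Write
\[
 \gamma_1=\gamma(\vartheta),\qquad\gamma_2=\gamma(-\vartheta),\qquad\gamma(\vartheta)=a+\omega_3\vartheta/\pi,
\]
and assume that the real constant $a$ is not in $2\omega_1\ZZ$. The two vectors $(\alpha_j,1)$ are orthogonal. Hence there is a unique $h\in\mathrm{SU}(2)$ that has them as left eigenvectors with the eigenvalues $e^{i\vartheta}$ and $e^{-i\vartheta}$. The Tyurin parameters are local coordinates for $h$. They fail at $h=\pm I$, where the two poles meet, and where an $\alpha_j$ is infinite.

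\subsection{Global solutions}

\begin{theorem}\label{th:NLS}
In the variables $(u,h)$, the real form (\ref{eq:real}) extends smoothly to all $h\in\mathrm{SU}(2)$. The extension is equivalent to the hierarchy (\ref{eq:nth}) with $K=\mathrm{SU}(2)$, $J=i\sigma_3$, $\rho(2\omega_1)=h$ and $\rho(2\omega_3)=I$. For every initial function $u^0\in C_b^\infty(\RR,\CC)$ and every value of $h$ at the origin, it has a unique global solution with the properties listed in Theorem \ref{th:main}.
\end{theorem}

\proof
Since $\rho(2\omega_3)=\pm I$ on $\cN$, the stated representations form a connected component. With the Weierstrass functions $\sigma,\zeta$ and $\eta_3=\zeta(\omega_3)$, put
\[
 F_\vartheta(z)=\frac{\sigma(z-\gamma)\,\sigma(a)}{\sigma(z-a)\,\sigma(\gamma)}
 \exp\Bigl(\frac{\eta_3(\gamma-a)}{\omega_3}z\Bigr),\qquad\gamma=\gamma(\vartheta).
\]
Then $F_\vartheta(0)=1$. By Legendre's relation, $F_\vartheta$ has the period $2\omega_3$ and the multiplier $e^{-i\vartheta}$ along $2\omega_1$. These properties and the divisor characterize it, so it is $2\pi$-periodic in $\vartheta$. Since $a\notin2\omega_1\ZZ$, it is a holomorphic function of $e^{i\vartheta}$ near the unit circle. Substituting $h$ for $e^{i\vartheta}$ gives a matrix $F(h,z)$ that is smooth on all of $\mathrm{SU}(2)$ and satisfies
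\[
 F(h,z+2\omega_1)=F(h,z)h^{-1},\qquad F(h,z+2\omega_3)=F(h,z).
\]
Write $F=I+F'(h)z+O(z^2)$. The eigenvalues of $F'(h)$ are
\[
 \zeta(a)-\zeta(\gamma_j)+\eta_3(\gamma_j-a)/\omega_3,\qquad j=1,2 .
\]
They are complex conjugate, and $F'(h)$ is normal. Its traceless part is therefore anti-Hermitian, and $[F'(h),J]\in\fm$. Consequently
\begin{equation}\label{eq:uQ}
 i\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}=Q+[F'(h),J]
\end{equation}
is a global smooth change of variables between $(Q,h)$ and $(u,h)$. Given $u^0$ and $h(0)$, equations (\ref{eq:state}) and (\ref{eq:uQ}) are an ordinary differential equation for $h(x)$ on $\mathrm{SU}(2)$. Its solution defines a bounded state.

For the corresponding solution of Theorem \ref{th:main}, put
\[
 \widetilde U=-iFUF^{-1},\qquad\psi=\sigma(z-a)F\chi,\qquad
 \widetilde A_n=-i\,\rd_{t_n}\psi\cdot\psi^{-1}.
\]
The multipliers of $\psi$ act on the right and do not depend on $t$, so $\widetilde A_n$ is elliptic. It equals $-i(FA_nF^{-1}+\rd_{t_n}F\cdot F^{-1})$. Hence $\widetilde A_n=z^{-n}\widetilde U+O(z)$, and $\widetilde U$ satisfies the Lax equations in the times $it_n$. Also $\widetilde U^2=I$, and by (\ref{eq:uQ}) the coefficient of $z$ in $\widetilde U$ has the entries $u$ and $\bar u$.

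Off the lattice, $\psi$ is holomorphic. For $h\ne\pm I$, its determinant has there only simple zeros at $\gamma_1$ and $\gamma_2$, with the left null vectors $(\alpha_j,1)$. Thus $\widetilde A_n$ has the required poles and residues. The equations for the Tyurin parameters hold by Krichever's lemma.

Both systems express the $x$-derivative of $h$ and the time derivatives of $(u,h)$ through $h$ and finitely many $x$-derivatives of $u$. The solutions just constructed realize all values of these data at the origin. The two systems therefore coincide wherever the Tyurin coordinates are valid. The remaining assertions follow from Theorem \ref{th:main}.
\qed

\section{Conclusion}

For compact real forms, the Grassmannian description of soliton equations on an algebraic curve holds for all real times and covers all smooth data with bounded derivatives. Unitarity enters in three places. It makes the space of monodromies compact. It bounds the solution of the factorization problem on a real arc, which prevents degeneration. It also keeps the auxiliary linear systems bounded on the cusp, so that divergent dressing series can be used. In the elliptic nonlinear Schr\"odinger hierarchy, the collision of the two Tyurin points is then only a singularity of the coordinates.

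Some questions are left open. The bounds in Theorem \ref{th:main} come from compactness and give no rate of growth in time. The data are assumed to be infinitely differentiable, whereas finitely many derivatives suffice in the rational case \cite{KWXZ}. Noncompact real forms are not covered. Neither are singular curves, which would be needed for the uniaxial Landau-Lifshitz equation.

\end{document}
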